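\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\def\w{\wedge}
\def\R{\mathbb{R}}
\def\Lm{\Lambda}
\def\lm{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\si{\sigma}
\def\ii{\textup{\textsf{i}}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Einstein and quadratic $S^1$-quotients of $Spin(7)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quotient of a $Spin(7)$-manifold by a circle action preserving the $4$-form carries a closed $G_2$-structure. Fowdar proved that if this structure is torsion free then the $8$-manifold is a local product or is given by the Calabi ansatz. We reach the same conclusion assuming only that the quotient is Einstein on some open set, with no compactness or completeness hypothesis. This proves the local $G_2$-Goldberg conjecture for such quotients. More generally, we show for every real $\lm$ that a $\lm$-quadratic quotient is torsion free, which also covers extremally Ricci-pinched structures, eigenforms and conformally flat metrics. In the Einstein case the obstruction is pointwise: the torsion vanishes wherever the $2$-jet of the traceless Ricci tensor does. An example shows that no pinching condition suffices locally.
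\end{abstract}

\maketitle

\section{Introduction}

The first metrics with holonomy $Spin(7)$ were found by Bryant \cite{Bryant1987} and the first complete ones by Bryant and Salamon \cite{BS}. Many of the known non-compact examples have a circle symmetry. If $X$ generates a circle action on a $Spin(7)$-manifold $(N^8,\Phi)$ preserving $\Phi$, then $\vp=\iota_X\Phi$ is a closed $G_2$-structure on the quotient $M^7$. This reduction was studied by Foscolo \cite{Foscolo} and Fowdar \cite{Fowdar}, following the work of Apostolov and Salamon \cite{AS} one dimension lower. Fowdar's main result \cite[Theorem 3.6]{Fowdar} is that, apart from local products, $\vp$ is torsion free only when $N$ is a Calabi-Yau $4$-fold given by the Calabi ansatz over a Calabi-Yau $3$-fold.

A closed $G_2$-structure has non-positive scalar curvature, and it is torsion free exactly when it is Ricci-flat. So it is natural to ask whether the quotient can be Einstein with negative constant. The $G_2$-Goldberg conjecture asserts that no closed $G_2$-structure has this property. It was proved for compact manifolds by Bryant \cite{Bryant} and Cleyton and Ivanov \cite{CI}, and for complete metrics by Payne \cite{Payne}. It is also known for solvmanifolds \cite{FFM}, for warped products \cite{MU} and for structures with special torsion \cite{Ball}. The local question, raised in \cite[Remark 12]{Bryant}, is open. Quotient metrics are often incomplete, as happens for the Calabi ansatz and near every fixed point, so the global results do not settle the matter for them.

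The Einstein condition is the case $\lm=\frac12$ of Bryant's \emph{$\lm$-quadratic} condition on the torsion form $\tau$,
\begin{equation}\label{quad}
d\tau=\tfrac17|\tau|^2\vp+\lm\big(\tfrac17|\tau|^2\vp+*(\tau\w\tau)\big),\qquad \lm\in\R .
\end{equation}
This is the most general way of prescribing $d\tau$ as a natural quadratic expression in $\tau$. Solutions with $\tau\neq0$ exist for $\lm=-1,-\frac18,\frac16,\frac13,\frac25,\frac34$, cf. \cite{Bryant,Ball}. In this article we prove that, \emph{for every $\lm\in\R$, a quotient which satisfies \eqref{quad} on some open set is torsion free}. Fowdar's classification therefore holds under this weaker hypothesis, see Theorem \ref{main}. Our argument uses the function $\|X\|$ in an essential way, and it does not decide the local conjecture for closed $G_2$-structures which are not quotients. The article is organised as follows.

In section $2$ we collect the identities for closed $G_2$-structures that we need. One of them is that the $1$-form $*(\tau\w\tau\w\tau)$ of an Einstein closed $G_2$-structure is closed.

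In section $3$ we recall the quotient equations. The key result is Proposition \ref{key}, which computes the Lie derivative of the torsion along the gradient of $h=\|X\|^{-4/3}$. We also recall the torsion free case.

In section $4$ we prove Theorem \ref{main}. For a quadratic quotient that Lie derivative is algebraic in $\tau$, $h$ and $dh$. This gives a first order constraint on $h$, and differentiating the constraint leads to a contradiction unless $\tau=0$. In the Einstein case we obtain a stronger statement at a single point, see Theorem \ref{einstein}, and we give an example which is Einstein along a hypersurface but not torsion free.

In section $5$ we show that when $N$ is complete, constant scalar curvature of the quotient already forces $X$ to be parallel.

\section{Preliminaries}

We follow the conventions of \cite{Bryant}. Let $\vp$ be a $G_2$-structure with metric $g$ and put $\psi=*\vp$. In an adapted coframe
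\[\vp=e^1\w\om+e^{246}-e^{257}-e^{347}-e^{356},\qquad \om=\om_1+\om_2+\om_3,\]
where $(\om_1,\om_2,\om_3)=(e^{23},e^{45},e^{67})$. We identify vectors with $1$-forms and $2$-forms with skew matrices. Forms are normed so that $|e^{23}|=1$, and $\Delta=\dv\nabla$. Juxtaposition of $2$-forms, as in $T^2$, always means the matrix product.

The symmetric operator $L\alpha=*(\alpha\w\vp)$ equals $2$ on $\Lm^2_7=\{\iota_V\vp\}$ and $-1$ on $\Lm^2_{14}$, so $L^{-1}=\frac12(L-1)$. We have $*\iota_V\psi=-V\w\vp$, and $*(V\w\alpha)=\iota_V{*\alpha}$ for $\alpha$ of even degree. The map
\[\ii(B)=\sum B_{ij}\,e^i\w\iota_{e_j}\vp\]
is an isomorphism from symmetric tensors onto $\Lm^3_1\oplus\Lm^3_{27}$, with $\pi_1\ii(B)=\frac37(\tr B)\vp$. The standard variation formulae \cite[\S6]{Bryant} give, for any vector field $V$,
\begin{equation}\label{variation}
(\pi_1+\pi_{27})\LL_V\vp=\ii(\tfrac12\LL_Vg),\qquad \LL_V\psi=*(\tfrac43\pi_1+\pi_7-\pi_{27})\LL_V\vp .
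\end{equation}

Now let $\vp$ be closed, so that $d\psi=\tau\w\vp$ with $\tau\in\Om^2_{14}$. We work with
\[T=-\tfrac12\tau,\qquad \si=|T|^2,\qquad \Gamma=*(T\w T),\qquad Y=\tfrac16*(T\w T\w T).\]
Then $d\psi=2{*T}=-2T\w\vp$, and in particular $d{*T}=0$. At each point we can choose the coframe so that $T=\sum a_j\om_j$ with $a_1+a_2+a_3=0$. With $(j,k,l)$ a cyclic permutation of $(1,2,3)$, put
\[p=a_1a_2a_3,\qquad b_j=a_ka_l=a_j^2-\tfrac12\si,\qquad \Xi=\sum b_j\om_j .\]
Then $\Gamma=2e^1\w\Xi$ and $Y=pe_1$. On the set where $Y\ne0$ we may take $e_1$, $p$ and $\Xi$ to be smooth. We have
\begin{equation}\label{symm}
\sum b_j=-\tfrac12\si,\quad \sum a_jb_j=3p,\quad \sum b_j^2=\tfrac14\si^2,\quad b_kb_l=pa_j=b_j^2+\tfrac12\si b_j .
\end{equation}
Since $\si^3-54p^2=2\prod_{j<k}(a_j-a_k)^2$, wherever $\si>0$ we have
\begin{equation}\label{y}
y:=54p^2/\si^3\in[0,1].
\end{equation}

\begin{Lemma}\label{algebra}
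Let $V=ve_1+V_1+V_2+V_3$, where $V_j$ lies in the plane of $\om_j$. Put $x_j=|V_j|^2$, $P=\iota_V\vp$ and $\zeta=\iota_V\Gamma$. Then the following hold.
\begin{enumerate}
\item $\ii(T^2)=-\si\vp-\Gamma$, \ $*(T\w\Gamma)=\si T-2\iota_Y\vp$, \ $\langle\Gamma,\vp\rangle=-\si$ \ and \ $|\Gamma|^2=\si^2$.
\item $4V\w T=-\ii(TP+PT)+\iota_U\psi$, where $U=\iota_VT$.
\item $TP+PT$ is traceless, $(TP+PT)(e_1,e_1)=0$ and $(TP+PT)(e_1,V)=\sum a_jx_j$.
\item The following table of inner products holds.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 & T&\om&P&\zeta&L\zeta\\ \hline
T&\si&0&0&6pv&-6pv\\
\Xi&3p&-\frac12\si&-\frac12\si v&\frac12\si^2v&0\\
\zeta&6pv&-\si v&-\si v^2+2\sum b_jx_j&\si^2v^2+4\sum b_j^2x_j&0
\end{array}\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows from the normal form, using $a_kb_l+a_lb_k=\frac12\si a_j-p$.

The maximal torus fixing $T$ and the cyclic permutation of the three planes lie in $G_2$. By linearity in $V$ it therefore suffices, for (2) and (3), to compute $TP+PT$ for $V=e_1$ and $V=e_2$. For $V=e_1$ it is $0$ on $e_1$ and $-2a_j$ on the $j$-th plane, and $U=0$. For $V=e_2$ its non-zero entries, up to symmetry, are $a_1$ in position $(1,2)$ and $a_3-a_2$ in positions $(4,7)$ and $(5,6)$. Here $U=a_1e_3$, and both sides of (2) equal $4a_2e^{245}+4a_3e^{267}$.

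For (4) use \eqref{symm} and $\zeta=2v\,\Xi-2e^1\w\iota_V\Xi$. The two zeros in the last column come from $\Xi\w\Xi\w\vp=2p\sum a_j\vol=0$ and $\Xi\w(\vp-e^1\w\om)=0$.
\end{proof}

Bryant's curvature formulae \cite[\S4.6]{Bryant}, see \cite[\S2]{Payne} for this normalisation, read $\Scal=-2\si$ and $\ii(\Ric)=2dT+2\Gamma$. By Lemma \ref{algebra} (1) we can write
\begin{equation}\label{ricci}
dT=\ii(B),\qquad B=\tfrac12\Ric+\tfrac13\si g+T^2,\qquad \tr B=-\tfrac23\si .
\end{equation}

\begin{Def}
A closed $G_2$-structure is \emph{$\lm$-quadratic} if it satisfies \eqref{quad}. Setting $\delta=\frac17(1-6\lm)$ and $\mu=2\delta+2\lm$, this means
\begin{equation}\label{quadT}
dT=-\mu\si\vp-2\lm\Gamma,\qquad\text{or equivalently}\qquad B=2\lm T^2-\tfrac23\delta\si g .
\end{equation}
\end{Def}

The values $\lm=\frac12$, $\frac16$ and $0$ correspond respectively to Einstein metrics, extremally Ricci-pinched structures and eigenforms of the Hodge Laplacian \cite{Bryant,Ball}. If $g$ is conformally flat then $\vp$ is $(-\frac18)$-quadratic \cite{BallCF}. We shall use the following result once, in the last step of the proof of Theorem \ref{main}.

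\begin{Th}[{Ball \cite[\S1.1.3]{Ball}}]\label{ball}
Let $\vp$ be $\lm$-quadratic with special torsion of negative type, i.e. $\tau\neq0$ and $|\tau\w\tau\w\tau|^2=\frac23|\tau|^6$ everywhere. Then $\lm\in\{-1,-\frac18,\frac25,\frac34\}$.
\end{Th}

In our notation the condition on the torsion is $y\equiv1$. The first two parts of the next lemma go back to Bryant \cite[\S4.6]{Bryant}. We include their proofs because the exact constants matter.

\begin{Lemma}\label{bryant}
Let $\vp$ be $\lm$-quadratic. Then
\begin{enumerate}
\item $T\w T\w dT=2\delta\si^2\vol$ and $\dv Y=\delta\si^2$,
\item $(3\lm-4)\,d\si=84\lm(1-2\lm)Y$,
\item if $\lm\neq0$ then $dY=0$ wherever $Y\neq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $\langle\Gamma,dT\rangle=(\mu-2\lm)\si^2=2\delta\si^2$, which gives (1).

By \eqref{ricci} and \eqref{quadT}, $\Ric=(4\lm-2)T^2+\frac17(8\lm-6)\si g$. As $T$ is coclosed, for any vector $W$
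\[(\dv T^2)(W)=\langle T,\iota_WdT\rangle-\tfrac12W(\si)=-12\lm\langle Y,W\rangle-\tfrac12W(\si).\]
The Bianchi identity $\dv\Ric=-d\si$ becomes $24\lm(1-2\lm)Y+\frac17(8-6\lm)d\si=0$, which is (2).

Part (3) follows from (2) unless $\lm=\frac12$. In that case $d\si=0$, so $d\Gamma=0$ by \eqref{quadT}. The $2$-form $\varpi=\Xi/p=\sum a_j^{-1}\om_j$ is non-degenerate on $e_1^\perp$, and both
\[Y\w\varpi=\tfrac12\Gamma\qquad\text{and}\qquad Y\w\varpi\w\varpi=2{*T}\]
are closed. The first gives $dY\w\varpi=Y\w d\varpi$, and the second then gives $dY\w\varpi\w\varpi=0$. Also $Y\w dY\w\varpi=0$. In dimension six, wedging with a non-degenerate $2$-form is injective on $2$-forms, so $dY=e^1\w\alpha$ with $\alpha\perp e^1$. Finally $\alpha\w\varpi\w\varpi=0$ forces $\alpha=0$.
\end{proof}

\section{The quotient construction}

From now on $(N^8,\Phi)$ is a connected manifold with a torsion free $Spin(7)$-structure, and $X\not\equiv0$ is a vector field with $\LL_X\Phi=0$. We need not assume that $X$ generates a free circle action. By the \emph{quotient} $M^7$ we mean any local space of orbits in $N^\circ=\{X\neq0\}$, endowed with $\vp=\iota_X\Phi$. As in \cite[\S3]{Fowdar} we have
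\begin{equation}\label{ansatz}
\Phi=\eta\w\vp+h\psi,\qquad g_\Phi=h^{-3/2}\eta^2+h^{1/2}g,\qquad h=\|X\|_\Phi^{-4/3},
\end{equation}
where $\eta$ is the connection form. (Our $h$ is $s^{4/3}$ in that paper.) Henceforth $V=\nabla h$ is the gradient with respect to $g$, and $P$, $\zeta$, $U$, $v$, $x_j$ are as in Lemma \ref{algebra}. Note that $Y(h)=pv$.

The equation $d\Phi=0$ says that $d\vp=0$ and $d\eta\w\vp+d(h\psi)=0$. The latter is $L\,d\eta+P+2hT=0$. So $d\Phi=0$ is equivalent to the equations of \cite{Foscolo} and \cite[Theorem 3.4]{Fowdar}:
\begin{equation}\label{GH}
d\vp=0,\qquad d\eta=2hT-\tfrac12P .
\end{equation}

\begin{Prop}\label{key}
Write $S=\nabla dh$ and $\dot T=\LL_VT$. Every quotient satisfies
\begin{gather}
\LL_V\vp=4\,d(hT),\qquad S=4hB-TP-PT,\qquad \Delta h=-\tfrac83\si h,\label{hess}\\
4\dot T\w\vp=-24\,T\w d(hT)-2\,\iota_VdT\w\vp+4\,d(h\,{*dT})+\tfrac83\,d(\si h\psi),\label{evol}
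\end{gather}
and, for every vector $W$,
\begin{equation}\label{evolY}
\langle\nabla_VY,W\rangle=S(Y,W)+\tfrac83\si h\langle Y,W\rangle+\tfrac12\langle\dot T,\iota_W\Gamma\rangle .
\end{equation}
\end{Prop}
\begin{proof}
Differentiating \eqref{GH} gives $\LL_V\vp=dP=4d(hT)$. By \eqref{ricci} and Lemma \ref{algebra} (2) this equals $\ii(4hB-TP-PT)+\iota_U\psi$. Comparing with \eqref{variation} gives $S$, and taking the trace gives $\Delta h$.

We now know that $\pi_1\LL_V\vp=\frac37(\Delta h)\vp$ and $\pi_7\LL_V\vp=\iota_U\psi$. Hence \eqref{variation} yields
\[\LL_V\psi=-{*\LL_V\vp}+(\Delta h)\psi+2\,{*\iota_U\psi}=-4h\,{*dT}-4\,\iota_V{*T}-\tfrac83\si h\psi-2U\w\vp .\]
Apply $d$, using $d\psi=2{*T}$ and $d\,\iota_V{*T}=\LL_V{*T}$, to get
\[6\,\LL_V{*T}=-4\,d(h\,{*dT})-\tfrac83d(\si h\psi)-2\,dU\w\vp .\]
Substituting $\LL_V{*T}=-\dot T\w\vp-4T\w d(hT)$ and $dU=\dot T-\iota_VdT$ gives \eqref{evol}.

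Lastly, the Lie derivative of $T\w T\w T=6\,\iota_Y\vol$ is $\dot T\w T\w T=2\,\iota_{[V,Y]+(\Delta h)Y}\vol$. Wedging with $W$ and using $[V,Y]=\nabla_VY-S(Y)$ gives \eqref{evolY}.
\end{proof}

\subsection{The torsion free quotient}
Let $(Z^6,g_Z,\om,\Om^++i\Om^-)$ be a Calabi-Yau $3$-fold. The \emph{Calabi model} over $Z$ is the solution of \eqref{GH} on $Z\times\R^+$ given by
\begin{equation}\label{calabi}
\vp=dt\w\om+\Om^+,\qquad h=2t,\qquad d\eta=-\om .
\end{equation}
The metric $g_\Phi$ is then Calabi-Yau, and its $SU(4)$-structure is written down in \cite[Theorem 3.6]{Fowdar}. We need that theorem in the following form, which allows for zeros of $X$.

\begin{Prop}\label{tf}
If $T$ vanishes on a non-empty open set then it vanishes identically and $X$ has no zeros. Moreover either $X$ is parallel or, after multiplying $X$ by a constant, $N$ is locally a Calabi model.
\end{Prop}
\begin{proof}
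The Ricci-flat metric $g_\Phi$ is real analytic in harmonic coordinates \cite{DK}, and so are the parallel form $\Phi$ and the Killing field $X$. The zero set of $X$ has codimension at least two, so $N^\circ$ is connected and $\si\equiv0$ on it.

By \eqref{hess} $V$ is parallel, so $\|d(h^{5/4})\|_\Phi=\frac54|V|$ is constant on $N^\circ$. Thus $h^{5/4}=\|X\|_\Phi^{-5/3}$ is bounded along curves of finite length, and $X$ has no zeros.

If $V=0$ then $h$ is constant and $d\eta=0$, so $X$ is parallel. Otherwise we rescale $X$ so that $|V|=2$. Then $M$ splits locally as a product along $t=h/2$, and \eqref{GH} becomes \eqref{calabi}.
\end{proof}

\section{The quadratic quotient}

\begin{Th}\label{main}
Let $(N^8,\Phi)$ be a connected $Spin(7)$-manifold and let $X\not\equiv0$ be a vector field preserving $\Phi$. Suppose that, for some $\lm\in\R$, the quotient $G_2$-structure is $\lm$-quadratic on a non-empty open set. Then it is torsion free everywhere and $X$ has no zeros. Moreover either $X$ is parallel or, after multiplying $X$ by a constant, $N$ is locally a Calabi model \eqref{calabi}.
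\end{Th}

In the two cases the restricted holonomy group of $N$ lies in $G_2$ and in $SU(4)$ respectively. So the theorem has the following consequence.

\begin{Cor}
If $N$ has restricted holonomy equal to $Spin(7)$, then on no open subset of the quotient is $\vp$ Einstein, extremally Ricci-pinched, an eigenform or conformally flat.
\end{Cor}

By Proposition \ref{tf} it is enough to rule out a $\lm$-quadratic quotient with $\si>0$. We first derive the constraints common to all $\lm$. Put
\[\beta=\lm+\tfrac43,\qquad m=\tfrac17(4\lm-1)(\lm+1),\qquad c=12m-4\delta+\tfrac43=\tfrac1{21}(144\lm^2+180\lm-20).\]
From \eqref{hess}, \eqref{quadT} and Lemma \ref{algebra} (3) we have
\begin{equation}\label{SY}
S(Y,Y)=-\tfrac83\delta\si hp^2,\qquad S(Y,V)=-\tfrac83\delta\si h\,Y(h)-\sum pa_jx_j .
\end{equation}

\begin{Lemma}\label{flow}
A $\lm$-quadratic quotient satisfies
\begin{align}
\dot T&=-c\si hT-16\lm h\,\iota_Y\vp+\tfrac13\si P+(3+2\lm)\zeta-(3+\lm)L\zeta,\label{Tdot}\\
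V(\si)&=36\beta\,Y(h)-24m\si^2h,\label{sdot}\\
\langle\nabla_VY,Y\rangle&=\beta\si^2\,Y(h)-36m\si hp^2.\label{pdot}
\end{align}
\end{Lemma}
\begin{proof}
Insert $*dT=-\mu\si\psi-2\lm T\w T$ and $\iota_VdT=-\mu\si P-2\lm\zeta$ into \eqref{evol}. With $\epsilon=\frac83-4\mu=\frac8{21}(4-3\lm)$ we obtain
\begin{align*}
4\dot T\w\vp={}&-(24+16\lm)h\,T\w dT-(24+8\lm)\,dh\w T\w T+(2\mu\si P+4\lm\zeta)\w\vp\\
&+\epsilon\,(\si\,dh\w\psi+h\,d\si\w\psi+2\si h\,{*T}).
\end{align*}
Lemma \ref{algebra} (1) gives $*(T\w dT)=2\delta\si T+4\lm\,\iota_Y\vp$, and Lemma \ref{bryant} (2) gives $\epsilon\,d\si=-32\lm(1-2\lm)Y$. Also $2\epsilon-2\delta(24+16\lm)=4c$. Taking the Hodge star we get
\[4L\dot T=4c\si hT-128\lm h\,\iota_Y\vp+\tfrac83\si P-(24+8\lm)\zeta+4\lm L\zeta ,\]
and applying $L^{-1}=\frac12(L-1)$ gives \eqref{Tdot}.

Next take the Lie derivative of $T\w T\w\vp=-\si\vol$ along $V$. By \eqref{hess} and Lemma \ref{bryant} (1),
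\[-2\langle\dot T,T\rangle+8\delta\si^2h+24\,Y(h)=-V(\si)+\tfrac83\si^2h .\]
The table in Lemma \ref{algebra} gives $\langle\dot T,T\rangle=-c\si^2h+(36+18\lm)Y(h)$, and \eqref{sdot} follows.

The table also gives $\langle\dot T,\Xi\rangle=(8\lm-3c)\si hp+\beta\si^2v$. Put $W=Y$ in \eqref{evolY}, noting that $\iota_Y\Gamma=2p\,\Xi$. Since $-\frac83\delta+\frac83+8\lm-3c=-36m$, we obtain \eqref{pdot}.
\end{proof}

\begin{Lemma}\label{constraints}
Suppose that a quotient is $\lm$-quadratic with $\si>0$. Then $\lm\notin\{\frac43,1,-\frac{16}{23}\}$, $Y\not\equiv0$, and
\begin{equation}\label{first}
d\si=\gamma Y,\qquad Y(h)=\kappa\si^2h,
\end{equation}
where
\[\gamma=\frac{84\lm(1-2\lm)}{3\lm-4},\qquad \kappa=\frac{24m}{36\beta-\gamma}=\frac{2(4\lm-1)(\lm+1)(3\lm-4)}{7(23\lm+16)(\lm-1)}.\]
If $\lm\neq0$ then, wherever $Y\neq0$, we also have
\begin{equation}\label{second}
A=Cy,\qquad\text{where}\qquad A=54\kappa(\beta-\kappa),\quad C=36m+\tfrac83\delta+2\gamma\kappa .
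\end{equation}
\end{Lemma}
\begin{proof}
If $Y\equiv0$ then $\delta=0$ by Lemma \ref{bryant} (1), so $\lm=\frac16$. Then $d\si=0$ by Lemma \ref{bryant} (2), and \eqref{sdot} gives $m=0$, which is false for $\lm=\frac16$. Hence $Y\not\equiv0$. Lemma \ref{bryant} (2) now shows that $\lm\neq\frac43$ and $d\si=\gamma Y$. So \eqref{sdot} reads
\[(36\beta-\gamma)\,Y(h)=24m\si^2h,\qquad\text{where}\qquad 36\beta-\gamma=\frac{12(23\lm+16)(\lm-1)}{3\lm-4}.\]
As functions of $\lm$, the coefficients $m$ and $36\beta-\gamma$ have no common zero. Since $\si^2h>0$, this excludes $\lm=1$ and $\lm=-\frac{16}{23}$, and proves \eqref{first}.

Let $\lm\neq0$. By Lemma \ref{bryant} (3), $\langle\nabla_YY,V\rangle=\langle\nabla_VY,Y\rangle$. Using \eqref{SY}, \eqref{pdot} and \eqref{first} we find
\[Y(Y(h))=S(Y,Y)+\langle\nabla_VY,Y\rangle=\beta\kappa\si^4h-(36m+\tfrac83\delta)\si hp^2 .\]
On the other hand, differentiating \eqref{first} gives
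\[Y(Y(h))=Y(\kappa\si^2h)=2\gamma\kappa\si hp^2+\kappa^2\si^4h .\]
Equating the two expressions and dividing by $\si^4h/54$ gives \eqref{second}.
\end{proof}

\subsection{The Einstein quotient}
For $\lm=\frac12$ we can prove more than Theorem \ref{main} requires. Let $\Ric^0$ denote the traceless Ricci tensor of $g$.

\begin{Th}\label{einstein}
If $\Ric^0$, $\nabla\Ric^0$ and $\nabla^2\Ric^0$ vanish at a point $o$ of a quotient, then the torsion vanishes at $o$. In particular every Einstein quotient is torsion free.
\end{Th}
\begin{proof}
For $\lm=\frac12$ we have $\delta=-\frac27$, $\beta=\frac{11}6$, $m=\frac3{14}$, $\gamma=0$ and $\kappa=\frac6{77}$. Therefore
\[A=\tfrac{43794}{5929}>7>\tfrac{146}{21}=C>0 .\]
Thus \eqref{second} forces $y>1$, contradicting \eqref{y}. This settles the case of an Einstein quotient.

For the pointwise statement suppose that $\si(o)>0$. By \eqref{ricci} we have
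\[dT+\tfrac37\si\vp+\Gamma=\tfrac12\ii(\Ric^0),\]
so \eqref{quadT} holds up to an error whose $2$-jet vanishes at $o$. In deriving Lemma \ref{bryant} (2), the equation $d\Gamma=0$ and Lemma \ref{flow}, we differentiated \eqref{quadT} only once. These identities, together with \eqref{SY} and \eqref{first}, therefore hold up to errors whose $1$-jets vanish at $o$. In particular $Y(h)=\frac6{77}\si^2h\neq0$ at $o$, so $Y(o)\neq0$.

The proof of Lemma \ref{bryant} (3) uses $d\Gamma=0$ only at the point in question, so $dY=0$ at $o$. The proof of \eqref{second} differentiates \eqref{first} once. Hence \eqref{second} holds at $o$, and we have the same contradiction.
\end{proof}

Payne's theorem for complete metrics holds under a pinching condition on the Ricci tensor \cite{Payne}. The next example shows that no such condition suffices locally, and that the vanishing of $\Ric^0$ at $o$ alone is not enough in Theorem \ref{einstein}.

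\smallskip
\noindent\textbf{Example.}
The nearly K\"ahler structure $(\theta_1+\theta_2+\theta_3,\ \rho^++i\rho^-)$ on the flag manifold $SU(3)/\mathbb{T}^2$ is built from invariant forms with $d\theta_j=\rho^+$ and $d\rho^-=-4\sum\theta_k\w\theta_l$. For positive functions $f_j(t)$ put $f=f_1f_2f_3$, $q_j=f_j^2/f$, $\om_j=f_j^2\theta_j$ and $\vp=dt\w\om+f\rho^+$. Fix constants $n_j$ with $\sum n_j=0$, and let $(f_1,f_2,f_3,h)$ solve the ordinary differential equations
\[\frac{f_j'}{f_j}=q_1+q_2+q_3-2q_j-a_j,\qquad 2ha_j-\tfrac12h'=\frac{n_j}{f_j^2},\qquad \sum a_j=0 .\]
The last two equations determine $h'$ and the $a_j$. The first says that $d\vp=0$ and $T=\sum a_j\om_j$. So \eqref{GH} holds with the closed form $\sum n_j\theta_j$ as $d\eta$, and $\vp$ is locally a quotient. At $t=0$ we prescribe
\[h=1,\qquad h'=-\tfrac{12}5,\qquad (a_j)=(1,2,-3),\qquad (q_j)=\tfrac19(44,8,38).\]
These data determine $f_j(0)=(q_kq_l)^{-1/2}$ and the $n_j$, and indeed $\sum n_j=f\sum q_j(2a_j+\frac65)=0$.

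At $t=0$ we have $\si=14$ and $(f_j'/f_j)=\frac19(-7,56,41)$. By \eqref{ricci} and \eqref{hess}, the Ricci eigenvalue on the $j$-th plane is
\[\tfrac12h'\,(f_j'/f_j-2a_j)-\tfrac23\si+2a_j^2=-4\qquad (j=1,2,3).\]
Since $\Scal=-28$, we get $\Ric=-4g$ along the whole hypersurface $t=0$, although the torsion is non-zero there.

\subsection{The eigenform quotient}
When $\lm=0$ we do not know that $Y$ is closed, so we differentiate \eqref{first} along $V$ instead of $Y$.

\begin{Prop}\label{eigen}
A $0$-quadratic quotient is torsion free.
\end{Prop}
\begin{proof}
Suppose that $\si>0$. Here $\delta=\frac17$, $c=-\frac{20}{21}$, $\gamma=0$ and $\kappa=-\frac1{14}$. By \eqref{Tdot} and the table in Lemma \ref{algebra},
\[\tfrac12\langle\dot T,\zeta\rangle=\tfrac{20}7\si h\,Y(h)+\tfrac43\si^2v^2+\sum(6b_j^2+\tfrac13\si b_j)x_j .\]
Taking $W=V$ in \eqref{evolY} and using \eqref{SY} and \eqref{symm}, we get
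\begin{align*}
V(Y(h))&=2S(Y,V)+\tfrac83\si h\,Y(h)+\tfrac12\langle\dot T,\zeta\rangle\\
&=\tfrac{100}{21}\si h\,Y(h)+\tfrac43\si^2v^2+\sum(4b_j^2-\tfrac23\si b_j)x_j .
\end{align*}
By \eqref{first}, $Y(h)=-\frac1{14}\si^2h$ and $V(Y(h))=-\frac1{14}\si^2(v^2+\sum x_j)$. Hence
\[\tfrac{59}{42}\si^2v^2+\sum\Big((2b_j-\tfrac16\si)^2+(\tfrac1{14}-\tfrac1{36})\si^2\Big)x_j=\tfrac{50}{147}\si^3h^2 .\]
The sum is non-negative. Moreover $pv=-\frac1{14}\si^2h$ and \eqref{y} give $v^2\geq\frac{27}{98}\si h^2$. Since $\frac{59}{42}\cdot\frac{27}{98}=\frac{531}{1372}>\frac{50}{147}$, this is a contradiction.
\end{proof}

\subsection{The remaining values of $\lm$}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the quotient is $\lm$-quadratic with $\si>0$ on some open set. By Proposition \ref{eigen}, $\lm\neq0$. By Lemma \ref{constraints} we may shrink the set so that $Y\neq0$, and then $A=Cy$ with $0<y\leq1$. There are three cases.

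\emph{Case 1: $\kappa=0$.} Then $m=0$, so $\lm\in\{-1,\frac14\}$. Hence $A=0$ and $C=\frac83\delta\neq0$, contradicting $y>0$.

\emph{Case 2: $\kappa\neq0$ and $C=0$.} Then $A=0$, so $\kappa=\beta$, that is $\gamma\beta=36\beta^2-24m$. Clearing denominators, this says
\[411\lm^3+539\lm^2-442\lm-472=0 .\]
It also turns $C=0$ into $72\beta^2-12m+\frac83\delta=0$, that is
\[342\lm^2+969\lm+683=0 .\]
This quadratic is primitive, and it is irreducible over $\mathbb{Q}$ because its discriminant $4617=81\cdot57$ is not a square. If it shared a root with the cubic, then by Gauss's lemma it would divide the cubic in $\mathbb{Z}[\lm]$. This is impossible as $342\nmid411$.

\emph{Case 3: $\kappa\neq0$ and $C\neq0$.} Then $y=A/C$ is constant. From \eqref{sdot}, \eqref{pdot} and \eqref{first} we compute
\[0=V(y)=108\beta\kappa\,\si h\,(1-y),\]
so $\beta=0$ or $y=1$. If $\beta=0$ then $\lm=-\frac43$, $\kappa=-\frac{76}{539}$ and $C=-\frac4{21}$. This gives $y=\frac{567}2\kappa^2>1$, which is impossible.

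Hence $y\equiv1$ and $A=C$. By Theorem \ref{ball}, and since $\kappa\neq0$, we have $\lm\in\{-\frac18,\frac25,\frac34\}$. The definition of $\kappa$ gives $36m=54\kappa\beta-\frac32\gamma\kappa$, so
\[C-A=54\kappa^2+\tfrac12\gamma\kappa+\tfrac83\delta .\]
For the three remaining values we find
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\lm&\gamma&\kappa&\delta&C-A\\ \hline
-\frac18&3&-\frac19&\frac14&\frac76\\
\frac25&-\frac{12}5&\frac2{45}&-\frac15&-\frac{12}{25}\\
\frac34&18&\frac4{19}&-\frac12&\frac{3200}{1083}
\end{array}\]
so $A\neq C$ in each case.

Thus $T$ vanishes on the open set where $\vp$ is $\lm$-quadratic, and Proposition \ref{tf} completes the proof.
\end{proof}

\section{Complete $Spin(7)$-manifolds}

If $N$ is complete then a much weaker curvature hypothesis suffices. We allow $X$ to have zeros, so the quotient itself may be incomplete.

\begin{Th}
If $(N,g_\Phi)$ is complete then $\sup_{N^\circ}\Scal(g)=0$. If in addition $\Scal(g)$ is constant on a non-empty open set, then $X$ is parallel.
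\end{Th}
\begin{proof}
By \eqref{ansatz}, the Laplacian of $g_\Phi$ acts on invariant functions by $\Delta_\Phi u=h^{-1}\dv(h^{1/2}\nabla u)$. So by \eqref{hess} the function $z=h^{1/2}=\|X\|_\Phi^{-2/3}$ satisfies
\[\Delta_\Phi z=\tfrac12h^{-1}\Delta h=\tfrac23\Scal(g).\]
Let $r$ be the distance from a fixed point of $N$ and let $\varepsilon>0$. The function $z+\varepsilon r^2$ tends to infinity both at infinity and at the zeros of $X$, so it has a minimum in $N^\circ$. As $g_\Phi$ is Ricci-flat, $\Delta_\Phi r^2\leq16$ in the barrier sense \cite{Calabi}. Hence $\Scal(g)\geq-24\varepsilon$ at the minimum. Since $\Scal(g)\leq0$, the first claim follows.

If $\Scal(g)$ is constant on an open set, then it is constant on $N^\circ$ by analyticity, and hence zero. By Proposition \ref{tf} and its proof, $h^{5/4}$ is then a positive smooth function on $N$ whose gradient has constant length. By completeness this length is zero. So $V=0$ and $X$ is parallel.
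\end{proof}

\end{document}
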